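# Bogoliubov momentum pairing enforces non-Gaussian correlations of every order in interacting lattice Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogoliubov theory describes the depletion of a Bose–Einstein condensate as a Gaussian state of pairs with opposite momenta [1,2]. An experiment on lattice bosons found that this pairing fades at strong interactions and inferred one non-zero four-operator cumulant at $U/J\ge20$, while correlated triplets stayed below the noise [3]. Here we prove that the Bose–Hubbard model has genuine $n$-mode momentum correlations of every order $n$ throughout its condensed phase, at any repulsion and temperature. The phase is selected by a vanishing symmetry-breaking field. The weight of the zero-sum $n$-mode correlations is extensive and is bounded below, with an optimal constant, by a function of the measured pairing and condensate density. We also identify a second family of triplets, with $\mathbf k_1+\mathbf k_2=\mathbf k_3$, which outlasts the pairing as the condensate disappears at strong coupling. The proof rests on a Lee–Yang theorem for lattice bosons and involves no expansion in the interaction.

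---

In a Gaussian state all cumulants of the field beyond the second vanish. Higher cumulants therefore isolate what a linearized theory leaves out, and single-atom detection has made them measurable [4]. For a weakly interacting condensate the linearized theory predicts correlations between opposite momenta only [1], and these have been observed [2].

Bureik *et al.* [3] followed this pairing to strong interactions. They saw it rise, fall, and give way to a negative signal, from which they deduced a non-zero four-operator cumulant. They proposed that the pairs belong to a hierarchy of correlated sets of $n$ modes with zero total momentum. Their evidence for $n=3$ came from simulations of quantum rotors, and no order above three was examined.

Later experiments resolved non-Gaussian statistics of the condensate mode near the critical point [5,6]. On the theory side, triplets appear in truncated cumulant equations for quenched gases [7], and the non-Gaussianity of one-dimensional ground states has been computed numerically and in limiting regimes [8]. Rigorous non-Gaussian corrections are known in the mean-field limit, order by order in $N^{-1/2}$ [9]. To our knowledge, the hierarchy itself has not been established at fixed coupling in the thermodynamic limit. That is the purpose of this work.

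We consider a periodic cubic lattice in $d$ dimensions, with $V=L^d$ sites and coordination number $z=2d$. The gas is in the Gibbs state, at temperature $T=1/\beta$, of

$$
K=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1)-\mu\sum_x n_x-\varepsilon\sum_x(a_x+a_x^\dagger). \tag{1}
$$

The field $\varepsilon>0$ fixes the phase of the condensate and is removed after the limit $V\to\infty$ (Methods). We write $\nu=\langle n_x\rangle$ for the filling, $\psi=\langle a_x\rangle$ for the order parameter, and $n_0=\psi^2$ for the condensate density.

The observables are those of Ref. [3]: the joint cumulants $G_c^{(n)}(\mathbf k_1,\dots,\mathbf k_n)$ of the populations $N_{\mathbf k}=a^\dagger_{\mathbf k}a_{\mathbf k}$ of $n$ quasi-momentum modes. We define the mean pairing amplitude $P$, the weight $W_n$ of zero-sum sets, and the weight $B$ of Beliaev-type triplets, as the large-$V$ limits of

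$$
P=\frac1V{\sum_{\mathbf k}}'\big|G_c^{(2)}(\mathbf k,-\mathbf k)\big|^{1/2},\qquad
W_n=\frac1V{\sum_{\mathbf k_1+\dots+\mathbf k_n=0}}'G_c^{(n)},\qquad
B=\frac1V{\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3}}'G_c^{(3)}. \tag{2}
$$

The primes exclude the condensate mode and any set that contains a smaller correlated set (Methods). In every translation-invariant Gaussian state, $B=0$ and $W_n=0$ for $n\ge3$.

**Theorem.** *Let $d\ge1$, $J\ge0$, $U>0$, $\mu\in\mathbb R$, $0<T<\infty$ and $\varepsilon>0$, and set $t=zJ+\varepsilon/\psi$. For every $n\ge3$,*

$$
W_n\ \ge\ \big[(n-1)!\big]^2\,\frac{P^{\,2n-2}}{n_0^{\,n-2}}. \tag{3}
$$

*The pairing satisfies*

$$
\gamma\,n_0\le P\le n_0,\qquad \gamma=\frac{U}{2t+(3\nu+1)U}, \tag{4}
$$

*and the Beliaev-type triplets satisfy*

$$
B\ \ge\ n_0\Big[2\nu-n_0-P-\frac{\mu+t}{U}\Big]^2. \tag{5}
$$

The full proof is in the Supplemental Material.

Equation (3) is the central result. It relates three measurable quantities and contains no parameter of the Hamiltonian. It says that pairs cannot exist without triplets, quartets and all larger sets. Combined with Eq. (4), it gives

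$$
W_n\ \ge\ \big[(n-1)!\,\gamma^{\,n-1}\big]^2\,n_0^{\,n}. \tag{6}
$$

In the condensed phase $n_0$ stays positive as $\varepsilon\to0$, so $t\to zJ$ and the right-hand side stays positive. On the cubic lattice at unit filling, $\gamma=u/(12+4u)$ with $u=U/J$. Non-Gaussian correlations thus have no threshold in $u$. The linear growth with system size found numerically for $n=3$ in Ref. [3] holds as a lower bound at every order.

The constant in Eq. (3) is optimal. At $J=0$ and $U\to\infty$ the sites are independent two-level systems, and equality is reached for all $n$ at once. The lower bound in Eq. (4) also has the expected order at weak coupling. For $d=3$ it gives $P/n_0\ge u/12$ to first order, against the zero-temperature Bogoliubov value $0.126\,u$. The upper bound in Eq. (4) forces the pairing to disappear with the condensate, in line with the observed suppression.

The mechanism is a constraint on complex zeros. We show that $\langle e^{sa_x}\rangle$ is a limit of polynomials $\prod_j(1+w_js)$ with all $w_j>0$. The on-site cumulants $\kappa_n=\langle a_x^n\rangle_c$ are then limits of power sums,

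$$
\kappa_n=(-1)^{n-1}(n-1)!\sum_j w_j^n. \tag{7}
$$

The first power sum is $\psi$ and the second is $P$. Since the $w_j$ are positive, these two bound all the others from below. In particular the four-operator cumulant obeys $\langle a_x^4\rangle_c\le-6\gamma^3n_0^2$ at every coupling.

Equation (7) is a form of the Lee–Yang theorem [10]. Its versions for quantum spins [11,12] and the calculus of zero-free polynomials [13,14] are the starting point of our proof. Deriving inequalities from zeros goes back to Newman [15], and bounding cumulants through zero-free regions to Refs. [16,17]. For bosons, we use particle-number symmetry to rotate the zero-free region until it places the zeros on the real axis.

The same theorem connects field cumulants to atom counts. For every $\delta>0$, a zero-sum set in Eq. (2) satisfies

$$
G_c^{(n)}(\mathbf k_1,\dots,\mathbf k_n)=\big|\langle a_{\mathbf k_1}\cdots a_{\mathbf k_n}\rangle_c\big|^2+O(V^{1-n+\delta}). \tag{8}
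$$

For momenta obeying no conservation relation, only the error term remains. By Eq. (6), the mean zero-sum signal is at least of order $V^{2-n}$, so it forms a peak that exceeds this background by almost a factor $V$. For $n=2$ the error term is precisely the four-operator cumulant inferred in Ref. [3]. In the state considered here, its sum over the Brillouin zone is $O(V^\delta)$, whereas the correlations in Eq. (6) are extensive.

Equation (5) indicates where to look at strong coupling. At unit filling, and for $\varepsilon\to0$ in the condensed phase, it implies

$$
\sqrt B\ \ge\ \sqrt{n_0}\,\Big[1-2n_0-\frac{2zJ+2T\ln2}{U}\Big]. \tag{9}
$$

The bracket is positive at small $n_0$ once $U>2zJ+2T\ln2$. This includes the Mott transition of the cubic lattice, located numerically at $U\approx29J$ [18]. There $\sqrt B$ vanishes no faster than $n_0^{1/2}$, while $P\le n_0$ and the zero-sum triplet amplitude obeys $\kappa_3\le2n_0^{3/2}$. The search in Ref. [3] was restricted to zero-sum triplets. The condition $\mathbf k_1+\mathbf k_2=\mathbf k_3$ can be tested on the same records.

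In conclusion, a condensate of repulsive lattice bosons is non-Gaussian at every order, and its pair correlations set a floor for all larger zero-sum sets. The on-site inequalities behind this result also hold site by site in a trap. We have proved their translation into momentum counts only for a uniform lattice, with the field removed last. Extending that step to a trapped gas of fixed atom number, and relating the hierarchy to multipartite entanglement, remain open.

## Methods

*Order of limits.* We let $L\to\infty$ at fixed $\varepsilon$, along any sequence on which $\nu$, $n_0$ and $P$ converge, and define $W_n$ and $B$ as lower limits. Removing the field afterwards is Bogoliubov's quasi-average prescription [19]. Finite-size error terms may depend on $\varepsilon$ and $T$, but the constants in Eqs. (3)–(5) do not. We do not prove that a condensate survives as $\varepsilon\to0$: Eq. (6) applies wherever it does.

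*Sets of momenta.* A *relation* among $\mathbf k_1,\dots,\mathbf k_n$ is a non-zero vector $s\in\{0,\pm1\}^n$ with $\sum_is_i\mathbf k_i=0$ modulo the reciprocal lattice. An ordered tuple is a *simple resonance* of type $\sigma\in\{\pm1\}^n$ if its only relations are $\pm\sigma$. The primed sums run over simple resonances, with $\sigma=(1,\dots,1)$ for $P$ and $W_n$, and $\sigma=(1,1,-1)$ for $B$. Their momenta are automatically distinct and non-zero. Modes near $\mathbf k=0$ can also be excluded, at a cost controlled by their population (Sec. S6).

*Detection efficiency.* Detecting each atom independently with probability $\eta$ multiplies $P$ and $n_0$ by $\eta$, and $W_n$ by $\eta^n$. Equation (3) is therefore unchanged by detection losses.

---

# SUPPLEMENTAL MATERIAL

Equal-time cumulants of field operators are always normal ordered. Constants $C$ never depend on $V$.

## S1. Lee–Yang property of the Bose–Hubbard model

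Let $K_0$ be Eq. (1) at $\varepsilon=0$. A *source* $h_x(\tau)$ on $0\le\tau<\beta$ is a piecewise continuous complex function plus finitely many delta functions. Define, through its power series,

$$
Z[h,h']={\rm Tr}\Big[e^{-\beta K_0}\,\mathcal T\exp\sum_x\int_0^\beta\!d\tau\,\big(h_x(\tau)a_x(\tau)+h'_x(\tau)a_x^\dagger(\tau)\big)\Big].
$$

Here $\mathcal T$ is imaginary-time ordering, with creation operators on the left at equal times. By the Dyson expansion, $Z[\varepsilon,\varepsilon]={\rm Tr}\,e^{-\beta K}$, and $Z[\varepsilon+h,\varepsilon+h']/Z[\varepsilon,\varepsilon]$ generates the time-ordered correlations of $K$.

Divide $[0,\beta)$ into $R$ slices of length $\Delta=\beta/R$. Let $h_{x,l}$ and $h'_{x,l}$ be the integrals of the sources over slice $l$.

**Lemma 1.** *On any finite-dimensional linear family of sources, $Z$ is a locally uniform limit of polynomials $Q$ in the $h_{x,l},h'_{x,l}$. Each $Q$ has non-negative coefficients and $Q(0)\ge1$. It does not vanish if, for some real $\alpha$,*

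$$
{\rm Re}(e^{-i\alpha}h_{x,l})>0\quad\text{and}\quad{\rm Re}(e^{i\alpha}h'_{x,l})>0\qquad\text{for all }x,l. \tag{S1}
$$

*Proof.* Write $K_0=K_{\rm kin}+K_{\rm int}$, with $\mu$ included in $K_{\rm kin}$, and set

$$
Z_R={\rm Tr}\prod_l e^{h'_l\cdot a^\dagger}e^{h_l\cdot a}\,e^{-\Delta K_{\rm kin}}e^{-\Delta K_{\rm int}}.
$$

*Convergence.* All terms of the series have non-negative matrix elements in the Fock basis. For any $c'$ there is a $c$ such that $Un(n-1)/2\ge c'n-c$ for all $n$. Hence $Z_R$ is dominated term by term by $e^{\beta cV}$ times the same trace for an ideal gas with chemical potential $\mu-c'$. For large $c'$ that trace is a finite Gaussian function of the sources, bounded uniformly in $R$ on bounded sets. This controls the tails in the order of the series and in the particle number. Each remaining term converges by the Lie product formula for matrices, so $Z_R\to Z$ locally uniformly.

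*Kernels.* Represent an operator by $O(u,v)=\langle0|e^{u\cdot a}Oe^{v\cdot a^\dagger}|0\rangle$. The three kinds of factors in $Z_R$ have kernels

$$
e^{h'_l\cdot u+h_l\cdot v+u\cdot v},\qquad e^{u\cdot Ev},\qquad\prod_x\sum_n q^{n(n-1)}\frac{(u_xv_x)^n}{n!}.
$$

Here $q=e^{-\Delta U/2}<1$. The matrix $E$ is the one-particle propagator over one slice, and its entries are non-negative because $J\ge0$. The trace of a product is obtained by multiplying the kernels, applying $\exp(\partial_{v_j}\cdot\partial_{u_{j+1}})$ cyclically to consecutive factors, and setting all $u,v$ to zero.

*Polynomial approximation.* Each exponential kernel is a product of factors $e^X$, where $X$ is a non-negative multiple of a product of two variables. Replace $e^X$ by $(1+X/M)^M$. Replace each interaction factor by

$$
\sum_n\binom Mn q^{n(n-1)}\Big(\frac{u_xv_x}M\Big)^n.
$$

This polynomial in $u_xv_x$ has only negative zeros. Indeed, by Laguerre's theorem, multiplying the $n$-th coefficient of a real-rooted polynomial by $q^{n^2}$ preserves real-rootedness [20]. All coefficients increase to their original values as $M\to\infty$. Let $Q$ be the result of the contractions. By monotone convergence, $Q\to Z_R$ locally uniformly.

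*Absence of zeros.* Call a polynomial *stable* if it has no zero when all its variables have positive real part. A product of two such variables is never a negative number, so all the modified kernels are stable.

Contractions preserve stability by the following argument of Lieb–Sokal type [13]. If $F$ is stable, factorizing it in $u$ gives ${\rm Re}(\partial_uF/F)\ge0$. By the minimum principle the inequality is strict unless $\partial_uF\equiv0$. So $\partial_uF$ is stable or zero, and

$$
\frac{\partial_u\partial_vF}{F}=\frac{\partial_v\partial_uF}{\partial_uF}\cdot\frac{\partial_uF}{F}
$$

is never negative. Thus $(1+c\,\partial_u\partial_v)F$ is stable for $c\ge0$. By Hurwitz's theorem, applying $e^{\partial_u\partial_v}$ and then setting $u=v=0$ gives a stable polynomial or zero. Zero is excluded because the constant term is at least $1$. This proves the claim for $\alpha=0$.

Finally, the contractions remove equally many $u$'s and $v$'s. Every monomial of $Q$ therefore has equal degrees in $h$ and $h'$. Hence $Q(h,h')=Q(e^{-i\alpha}h,e^{i\alpha}h')$, which gives the claim for all $\alpha$. ∎

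## S2. Signs and magnitudes of the field cumulants

Fix a site and write $A=a_x$. Set $\kappa_n=\langle A^n\rangle_c$, $\lambda_n=\langle A^\dagger A^n\rangle_c$ and $m_{xy}=\langle a_xa_y\rangle_c$. Thus $\kappa_1=\psi$ and $\lambda_1=\nu-\psi^2$. All terms in the series for $\psi$ are non-negative, and the term linear in $\varepsilon$ is positive, so $\psi>0$.

**Lemma 2.** *In any finite volume:*

*(a) For $n\ge2$,* $\quad(n-1)!\,|\kappa_2|^{n-1}\psi^{2-n}\le(-1)^{n-1}\kappa_n\le(n-1)!\,\psi^n$.

*(b) $\lambda_2\le0$, and $\lambda_3+c\lambda_2\ge-c^2\lambda_1/6$ for every real $c$.*

*(c) Every $m_{xy}\le0$, and the matrix $m$ is negative semidefinite.*

*(d) The expectation of a time-ordered product of $p$ operators $a_y(\tau)$ or $a_y^\dagger(\tau)$ lies between $0$ and $\exp[p\sqrt\nu+p^2(\nu+1)]$.*

*Proof.* The inequalities survive locally uniform limits, so we work with the polynomials of Lemma 1. For non-negative sources $f,f'$, let

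$$
\Phi(s,s')=\frac{Q(\varepsilon+sf,\varepsilon+s'f')}{Q(\varepsilon,\varepsilon)}.
$$

The background $\varepsilon$ satisfies (S1) for every $|\alpha|<\pi/2$. Taking $\alpha$ close to $\pi/2$ shows that $\Phi\ne0$ when ${\rm Im}\,s>0$ and either ${\rm Im}\,s'<0$ or $s'=0$. Since the coefficients are non-negative,

$$
\Phi(s,0)=\prod_j(1+w_js),\qquad w_j>0. \tag{S2}
$$

For ${\rm Im}\,s>0$, the zeros of $\Phi(s,\cdot)$ lie in the closed upper half-plane. Hence $g(s)=\partial_{s'}\ln\Phi(s,0)$ has ${\rm Im}\,g\ge0$. A real rational function with this property, and with poles among the $-1/w_j$, has the form

$$
g(s)=g(0)+\sum_j\frac{r_js}{1+w_js},\qquad r_j\ge0, \tag{S3}
$$

where one additional term with $w_j=0$ is allowed.

(a), (b) Let $f=f'$ be a unit delta function at site $x$ and time $0$. Expanding (S2) gives Eq. (7). Expanding (S3) gives

$$
\lambda_n=(-1)^{n-1}n!\sum_jr_jw_j^{n-1}.
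$$

The numbers $w_j/\psi$ form a probability distribution. Jensen's inequality for $w^{n-1}$ gives the lower bound in (a), and $w_j\le\psi$ gives the upper bound. Part (b) follows from $r_j\ge0$ and $6w^2-2cw\ge-c^2/6$.

(c) Put sources $s$ and $\tilde s$ on $a_x$ and $a_y$ at time $0$. With $\alpha$ close to $\pi/2$, there is no zero when ${\rm Im}\,s>0$ and either ${\rm Im}\,\tilde s>0$ or $\tilde s=0$. The logarithmic derivative in $\tilde s$ at $\tilde s=0$ therefore has non-positive imaginary part for ${\rm Im}\,s>0$. It is real for real $s$, so its slope $m_{xy}$ at $s=0$ is non-positive.

Next put the source $s\xi_x$ on each $a_x$ at time $0$, with $\xi$ a real vector. For non-real $s$, choose $|\alpha|<\pi/2$ with ${\rm Re}(e^{-i\alpha}s)=0$. Then (S1) holds because of the background. The polynomial in $s$ thus has only real zeros, and the second derivative of its logarithm at $0$, which is $\xi\cdot m\xi$, is non-positive.

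(d) For $s\ge0$ the polynomial $\Phi(s,\cdot)$ has only negative zeros, by the argument that gave (S2). It is therefore log-concave on $s'\ge0$. Together with (S2) and (S3), this gives

$$
\ln\Phi(1,1)\le\ln\Phi(1,0)+g(1)\le\sum_jw_j+g(0)+g'(0).
$$

Let $f$ and $f'$ be the sums of unit delta functions at the positions of the annihilation and creation operators in the product. In the limit, the first two terms on the right add up to $p\psi\le p\sqrt\nu$. The third is a sum of at most $p^2$ connected two-point functions. Each is at most $\nu+1$, by the Cauchy–Schwarz inequality and log-convexity in imaginary time. The required expectation is one of the non-negative terms in the expansion of $\Phi(1,1)$. ∎

## S3. Lower bound on the pairing and value of the triplet amplitude

**Lemma 3.** *In any finite volume,*

$$
|\kappa_2|\ge\gamma\psi^2,\qquad\lambda_2=-\psi\Big[2\nu-\psi^2-|\kappa_2|-\frac{\mu+t}U\Big]. \tag{S4}
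$$

*Proof.* Let $S$ be the sum of the annihilation operators on the neighbours of $x$. Then

$$
[K,A]=-UA^\dagger A^2+\mu A+JS+\varepsilon.
$$

The Gibbs state is stationary, so $\langle[K,A]\rangle=\langle[K,A^2]\rangle=0$. These two conditions read

$$
U\langle A^\dagger A^2\rangle=(\mu+t)\psi, \tag{S5}
$$

$$
U\langle A^\dagger A^3\rangle+\tfrac U2\langle A^2\rangle=\mu\langle A^2\rangle+J\langle SA\rangle+\varepsilon\psi\ \le\ \mu\langle A^2\rangle+t\psi^2. \tag{S6}
$$

The inequality uses $m_{xy}\le0$. Equation (S5) is the familiar Gross–Pitaevskii equation with its triplet term retained [21].

Put $y=|\kappa_2|/\psi^2$, which lies in $[0,1]$ by Lemma 2(a). The moments are

$$
\begin{aligned}
\langle A^2\rangle&=\psi^2(1-y),\\
\langle A^3\rangle&=\kappa_3+\psi^3(1-3y)\ \ge\ \psi^3(1-y)(1-2y),\\
\langle A^\dagger A^2\rangle&=\lambda_2+2\lambda_1\psi+\psi\langle A^2\rangle,\\
\langle A^\dagger A^3\rangle&=\lambda_3+3\lambda_2\psi+3\lambda_1\langle A^2\rangle+\psi\langle A^3\rangle.
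\end{aligned}
$$

The inequality is Lemma 2(a) with $n=3$. Inserting the third line into (S5) gives the formula for $\lambda_2$.

Now define $D=\langle A^\dagger A^3\rangle-\langle A^\dagger A^2\rangle\langle A^2\rangle/\psi$. Eliminating $\mu$ between (S5) and (S6) gives

$$
D+\tfrac12\psi^2(1-y)\le\frac tU\,y\psi^2. \tag{S7}
$$

On the other hand, Lemma 2(b) with $c=(2+y)\psi$ gives

$$
\begin{aligned}
D&=\lambda_3+(2+y)\psi\lambda_2+(1-y)\psi^2\lambda_1+\psi\langle A^3\rangle-\langle A^2\rangle^2\\
&\ge\psi^2\lambda_1\Big[1-y-\frac{(2+y)^2}6\Big]-\psi^4y(1-y).
\end{aligned}
$$

The bracket equals $-\frac32y+\frac16(2+y)(1-y)\ge-\frac32y$. Since $\lambda_1+\psi^2=\nu$, we obtain $D\ge-\frac32\nu y\psi^2$. Then (S7) yields $y\,(1+3\nu+2t/U)\ge1$. ∎

Because $\lambda_2\le0$, Eq. (S4) implies $\varepsilon/\psi\le2U\nu-\mu-zJ$. Since $\nu$ is bounded (Sec. S4), $n_0$ stays positive as $V\to\infty$ at fixed $\varepsilon$.

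Lemma 1, Lemma 2(a)–(c) and Lemma 3 do not need translation invariance. In a trap they hold at each site $x$, with the local values of $\mu$, $\nu$ and $\psi$, and with $t=(J\langle S\rangle+\varepsilon)/\psi$.

## S4. Scaling of the cumulants with the volume

The hopping term is bounded below by $-zJ\sum_xn_x$, and $a_x+a_x^\dagger\le n_x+1$. Hence $0\le\ln{\rm Tr}\,e^{-\beta K}\le CV$ for any fixed parameters. By convexity in $\mu$, the filling $\nu$ is bounded uniformly in $V$.

**Lemma 4.** *Let $O_1,\dots,O_p$ each be of the form $\sum_xf_j(x)a_x$ or $\sum_xf_j(x)a_x^\dagger$, with $|f_j(x)|\le1$. For every $\delta>0$, their equal-time cumulant is $O(V^{1+\delta})$, uniformly in the $f_j$. In particular, any cumulant of $p$ momentum-mode operators is $O(V^{1-p/2+\delta})$.*

*Proof.* We first treat sources spread over time. Let $F_1,\dots,F_p$ be piecewise continuous sources of modulus at most $1$, each attached to $h$ or to $h'$. Let $Y(\zeta)$ be the value of $Z$ when $\sum_j\zeta_jF_j$ is added to the background $\varepsilon$.

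By Lemma 1 and Hurwitz's theorem, $Y$ has no zero for $|\zeta_j|<\varepsilon/p$. On that polydisc, $|Y|\le Z[2\varepsilon,2\varepsilon]\le e^{CV}$, and $Y(0)\ge1$. The Borel–Carathéodory inequality gives $|\ln(Y/Y(0))|\le2CV$ on the polydisc of half the radius. By Cauchy's estimate, the cumulant of the $p$ time-integrated operators is $O(V)$.

We now pass to equal times. Label the operators so that the creation operators come last. Let $\mathcal C(\tau_1,\dots,\tau_p)$ be the time-ordered cumulant of the $O_j(\tau_j)$ on $0\le\tau_1\le\dots\le\tau_p\le\beta/2$, extended by continuity to coinciding times. Then $\mathcal C(0)$ is the normal-ordered cumulant.

Each time derivative replaces an operator by its commutator with $K$. Iterated commutators of $a_x$ with $K$ are local polynomials whose size does not depend on $V$. By Lemma 2(d), all derivatives of $\mathcal C$ of total order $\ell$ are bounded by $C_\ell V^p$.

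Choose polynomials $\varphi_j$ on $[j,j+1]$ with $\int\varphi_j(\theta)\,d\theta=1$ and $\int\varphi_j(\theta)\theta^i\,d\theta=0$ for $1\le i<\ell$. For small $b>0$, Taylor's formula at the origin gives

$$
\int\mathcal C(b\theta_1,\dots,b\theta_p)\prod_j\varphi_j(\theta_j)\,d\theta_j=\mathcal C(0)+O(b^\ell V^p).
$$

The left-hand side is a cumulant of time-integrated operators, with sources of size $O(1/b)$. It is therefore $O(b^{-p}V)$. Taking $b=V^{-\delta/p}$ and $\ell\ge p^2/\delta$ proves the lemma. ∎

## S5. Relation between $G_c^{(n)}$ and the field cumulants, and proof of the Theorem

Write $a^{+}=a$ and $a^{-}=a^\dagger$, and let $\Gamma_\sigma(\mathbf k_1,\dots,\mathbf k_n)$ be the normal-ordered cumulant of the operators $a^{\sigma_i}_{\mathbf k_i}$.

For distinct momenta, products of the $N_{\mathbf k_i}$ equal their normal-ordered form. We can therefore apply the Leonov–Shiryaev formula [22]. It expresses $G_c^{(n)}$ as a sum over those partitions of the $2n$ field operators that connect all $n$ pairs $(a^\dagger_{\mathbf k_i},a_{\mathbf k_i})$. Each partition contributes the product of the cumulants of its blocks.

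Assign to a block the vector $s$, where $s_i$ is its number of $a_{\mathbf k_i}$ minus its number of $a^\dagger_{\mathbf k_i}$. By translation invariance the block contributes only if $s=0$ or $s$ is a relation.

A block with $s=0$ is a union of complete pairs. It can occur in a connecting partition only if it contains all $2n$ operators. At a simple resonance, the only other possibility is two complementary blocks with $s=\pm\sigma$, and their cumulants are complex conjugates. Hence

$$
G_c^{(n)}=|\Gamma_\sigma|^2+\big\langle a^\dagger_{\mathbf k_1}\cdots a^\dagger_{\mathbf k_n}a_{\mathbf k_1}\cdots a_{\mathbf k_n}\big\rangle_c. \tag{S8}
$$

For a tuple with no relation the first term is absent. The second term is $O(V^{1-n+\delta})$ by Lemma 4. This proves Eq. (8). It also shows that a translation-invariant Gaussian state gives zero for $n\ge3$.

There are $V^{n-1}$ tuples with $\sum_i\sigma_i\mathbf k_i=0$, and $\Gamma_\sigma$ vanishes on all other tuples. A second relation $s\ne\pm\sigma$ forms with $\sigma$ a $2\times2$ minor equal to $\pm1$ or $\pm2$. So only $O(V^{n-2})$ resonant tuples fail to be simple. For each of them, Lemma 4 gives $|\Gamma_\sigma|^2=O(V^{2-n+2\delta})$.

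Summing (S8) and applying Parseval's identity, we obtain

$$
{\sum}'G_c^{(n)}=\sum_{x_1,\dots,x_n}\big|\langle:\!a^{\sigma_1}_{x_1}\cdots a^{\sigma_n}_{x_n}\!:\rangle_c\big|^2+O(V^{2\delta}). \tag{S9}
$$

Keep only the $V$ terms with $x_1=\dots=x_n$, and take $\delta<1/2$. In the limit $V\to\infty$,

$$
W_n\ge\liminf\kappa_n^2,\qquad B\ge\liminf\lambda_2^2. \tag{S10}
$$

For $n=2$, the amplitudes $\langle a_{\mathbf k}a_{-\mathbf k}\rangle_c$ are the eigenvalues of $m$. They are all non-positive by Lemma 2(c), and their mean is $m_{xx}=\kappa_2$. By (S8), $|G_c^{(2)}|^{1/2}$ differs from their modulus by $O(V^{(\delta-1)/2})$. The at most $2^d$ omitted momenta contribute $O(V^{\delta-1})$ to the mean. Therefore

$$
P=\lim|\kappa_2|. \tag{S11}
$$

Equations (S10) and (S11), with Lemma 2(a), give Eq. (3) and the upper bound in Eq. (4). With Lemma 3 they give the lower bound in Eq. (4) and Eq. (5). ∎

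*Optimality of Eq. (3).* At $J=0$ only the diagonal terms of (S9) are non-zero, so $W_n=\kappa_n^2$. As $U\to\infty$ with $\mu,T,\varepsilon$ fixed, $\langle A^n\rangle\to0$ for $n\ge2$, while $\psi$ has a positive limit. The cumulants tend to those of the generating function $1+\psi s$. Then $P=n_0$ and $W_n=[(n-1)!]^2n_0^n$, which saturates Eq. (3).

*Derivation of Eq. (9).* The variational principle with two atoms on every site gives $(\beta V)^{-1}\ln{\rm Tr}\,e^{-\beta K}\ge2\mu-U$. At $\nu=1$ the entropy per site is at most $2\ln2$, so the same quantity is at most $2T\ln2+zJ+\mu+2\varepsilon$. Hence

$$
\mu\le U+zJ+2T\ln2+2\varepsilon.
$$

Inserting this and $P\le n_0$ into Eq. (5), and letting $\varepsilon\to0$, gives Eq. (9).

## S6. Removal of the long-wavelength modes

Experiments discard a region around the condensate peak. For $k_0<\pi/2$, let $W_n(k_0)$ be the weight in Eq. (2) restricted to $|\mathbf k_i|>k_0$. Let $\nu_s$ be the upper limit of $V^{-1}\sum_{0<|\mathbf k|<2k_0}\langle N_{\mathbf k}\rangle$. We show that

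$$
\sqrt{W_n(k_0)}\ \ge\ (n-1)!\,P^{\,n-1}n_0^{\,1-n/2}-C\sqrt{\nu_s}, \tag{S12}
$$

where $C$ depends only on $n$, $d$ and $\nu$.

Take a fixed smooth function $0\le\chi\le1$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Split $a_{x=0}-\psi=A_s+A_h$, with

$$
A_h=V^{-1/2}\sum_{\mathbf k}\big[1-\chi(\mathbf k/k_0)\big]a_{\mathbf k}.
$$

By Poisson summation, the real-space coefficients of $A_s$ and $A_h$ have $\ell^1$ norms bounded independently of $k_0$ and $L$. By Lemma 2(d), their moments are then bounded in terms of $\nu$ and $d$ alone. Moreover $\langle A_s^\dagger A_s\rangle\le\nu_s+o(1)$, because the fluctuation of the mode $\mathbf k=0$ contributes $O(V^{\delta-1})$ by Lemma 4.

The difference $\kappa_n-\langle A_h^n\rangle_c$ is a finite sum of products of moments. Each product contains a moment $\langle XA_s\rangle$, with $X$ a polynomial in annihilation operators. This moment is bounded by $\langle XX^\dagger\rangle^{1/2}\langle A_s^\dagger A_s\rangle^{1/2}$, so the difference is at most $C\sqrt{\nu_s}+o(1)$ in modulus.

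Finally, the Cauchy–Schwarz inequality over the $V^{n-1}$ zero-sum tuples gives

$$
|\langle A_h^n\rangle_c|^2\le\frac1V\sum_{|\mathbf k_i|>k_0}|\Gamma_{(1,\dots,1)}|^2.
$$

As in Sec. S5, the lower limit of the right-hand side is $W_n(k_0)$. Lemma 2(a) and Eq. (S11) complete the proof of (S12). ∎
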